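\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\title[Linear projections and Chern-Mather classes]{Linear projections of affine varieties and\\ Chern-Mather classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxim, Rodriguez, Wang and Wu showed that the Chern-Mather class of an affine variety and the bidegrees of its conormal variety determine each other. We give a short proof of their formula by induction on the dimension of the ambient space. Both sides are preserved by pushforward along a general linear projection, so the only case to be computed is affine space itself. The proof uses no logarithmic cotangent bundles, Segre classes or stratifications.
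\end{abstract}

\maketitle

\section{Introduction}

On the smooth locus $X_{\reg}$ of an irreducible closed subvariety $X\subset\bC^n$, a general linear function has finitely many critical points. Their number is the \emph{linear optimization (LO) degree} of $X$. Maxim, Rodriguez, Wang and Wu \cite{MRWW} extended it to a sequence of invariants, and their main theorem expresses this sequence in terms of Chern classes. The purpose of this paper is to give a simpler proof of that theorem.

Put $d=\dim X$. We write points of $T^*\bC^n=\bC^n\times\bC^n$ as $(x,u)$, where $u$ stands for the covector $\sum u_i\,dx_i$. The \emph{conormal variety} $\Lambda_X=T^*_X\bC^n$ is the closure of
\[
\{(x,u)\mid x\in X_{\reg},\ u|_{T_xX}=0\}.
\]
It is irreducible of dimension $n$. The class of its closure in $\bP^n\times\bP^n$ defines the \emph{LO bidegrees} $b_i$ of $X$:
\begin{equation}\label{eq_b}
[\overline{\Lambda_X}]=\sum_{i=0}^d b_i\,[\bP^i\times\bP^{n-i}]\in A_*(\bP^n\times\bP^n).
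\end{equation}
Next, extend the local Euler obstruction $Eu_X$ by zero to $\bP^n$, and apply MacPherson's transformation $c_*$. This gives the \emph{total Chern-Mather class}
\begin{equation}\label{eq_a}
c_*(Eu_X)=\sum_{i=0}^d a_i\,[\bP^i]\in A_*(\bP^n).
\end{equation}
Both sums stop at $d$ because the classes are supported over the projective closure $\overline X$.

\begin{theorem}[{\cite[Theorem 1.1]{MRWW}}]\label{thm_main}
Let $X\subset\bC^n$ be an irreducible affine variety of dimension $d$. Then
\begin{equation}\label{eq_main}
\sum_{i=0}^d b_i\,t^{n-i}=\sum_{i=0}^d a_i\,(-1)^{d-i}\,t^{n-i}(1+t)^i.
\end{equation}
\end{theorem}

Our proof follows the pattern of Noether normalization. For $X=\bC^n$, formula \eqref{eq_main} is the binomial theorem. Otherwise, a general linear projection $\bC^n\to\bC^{n-1}$ is finite on $X$. It carries $\Lambda_X$ to a sum of conormal varieties, and $Eu_X$ to the corresponding signed sum of Euler obstructions (Proposition \ref{prop_local}). By the projection formula, it changes neither the $a_i$ nor the $b_i$ (Proposition \ref{prop_global}). Induction on $n$ finishes the proof.

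The new argument is in Sections \ref{sec_general} and \ref{sec_proof}. Proposition \ref{prop_local} is a special case of the classical functoriality of characteristic cycles, and it involves no compactification. To keep the paper self-contained, we derive it from the definition of $Eu_X$ in Sections \ref{sec_prelim} and \ref{sec_finite}. Apart from textbook algebraic geometry and topology, we use only the existence of $c_*$, which is already needed to state the theorem.

\subsection{Comparison with other works}
The difficulty in Theorem \ref{thm_main} lies along the hyperplane at infinity $H_\infty\subset\bP^n$. When $Eu_X$ is extended by zero, its characteristic cycle acquires new components over $H_\infty$. In \cite{MRWW} these are handled by the logarithmic Chern class formula of \cite[Theorem 1.1]{MRWWlog}, which rests on Ginsburg's theorem on direct images under open embeddings \cite[Theorem 3.2]{Gin}. A computation with Segre classes then passes from $\Omega^1_{\bP^n}(\log H_\infty)$ to its trivial twist. The survey \cite{MRW} describes the same approach, and we know of no other proof in the literature.

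Another possible route starts from the index formulas of Seade-Tib\u{a}r-Verjovsky \cite{STV} and Sch\"urmann-Tib\u{a}r \cite{ST}, which express the degrees of affine polar varieties through Euler characteristics of linear sections. One would identify these degrees with the $b_i$ and apply Aluffi's inversion formula \cite{Alu13}. The difficulty then lies in the index formulas, whose proof in \cite{ST} uses a Whitney stratification of $\overline X$ adapted to $H_\infty$ and stratified Morse theory.

We use none of these results. The components over $H_\infty$ never appear, and the analysis at infinity reduces to the dimension count in Lemma \ref{lem_direction}. On the other hand, our method does not recover the formula of \cite{MRWWlog} for arbitrary normal crossing divisors.

The closest precedents are in projective geometry. Piene \cite{Pie} related the polar and Chern-Mather classes of a projective variety, and showed that the latter are preserved by general projections. Aluffi \cite{Alu18} interpreted polar degrees as the coordinates of the signed Chern-Mather class in a basis given by linear subspaces; Theorem \ref{thm_main} is the affine counterpart of this statement. No novelty is claimed for Sections \ref{sec_prelim} and \ref{sec_finite}. For the functoriality of characteristic cycles, see \cite{Sab}, \cite{Ken} and \cite[Chapter IX]{KS}. Lemma \ref{lem_index}, and the idea that the distance function in it may be deformed, come from the microlocal index formula; see \cite{Kas} and \cite[Example 3.42]{MS}.

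\section{Chern classes. Conormal varieties. Local indices}\label{sec_prelim}

Let $F(Y)$ denote the group of constructible functions on a complex variety $Y$. MacPherson's theorem (\cite{Mac}; see \cite[Example 19.1.7]{Ful} for Chow groups) provides homomorphisms $c_*\colon F(Y)\to A_*(Y)$ which commute with proper pushforward and satisfy $c_*(1_Y)=c(TY)\cap[Y]$ for smooth $Y$. We only push forward along finite morphisms $f$, for which $(f_*\varphi)(y)=\sum_{f(p)=y}\varphi(p)$.

Consider the one-form $\alpha=\sum u_i\,dx_i$ on $T^*\bC^n$. We say that $\alpha$ \emph{vanishes on} an irreducible subvariety if its restriction to the smooth locus is zero. By generic smoothness, this can be tested after pullback by a dominant morphism. A subvariety is \emph{conic} if it is stable under scaling of $u$.

\begin{lemma}\label{lem_alpha}
\begin{enumerate}[\rm(a)]
\item The form $\alpha$ vanishes on every irreducible subvariety of $\Lambda_X$, and along every real analytic arc in $\Lambda_X$.
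\item If $\alpha$ vanishes on an irreducible closed conic subvariety $V\subset T^*\bC^n$ of dimension $n$, then $V$ is a conormal variety.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By definition $\alpha$ vanishes on the part of $\Lambda_X$ over $X_{\reg}$, so it pulls back to zero on a resolution of $\Lambda_X$. Every irreducible subvariety of $\Lambda_X$ is dominated by a subvariety of the resolution, which gives the first claim. The Zariski closure of an analytic arc is irreducible, and the arc lies in its smooth locus except at isolated parameter values. This gives the second claim.

(b) Let $Z\subset\bC^n$ be the closure of the image of $V$. At a general point $(x,u)\in V$, the tangent space of $V$ maps onto $T_xZ$, so $u|_{T_xZ}=0$. Hence $V\subset\Lambda_Z$, and the dimensions agree.
\end{proof}

We next recall the index of a section. Let $C$ be an algebraic $k$-cycle on a variety, $\sigma$ a continuous section of a complex vector bundle of rank $k$ with Thom class $\theta$, and $K$ a compact set. Suppose that $K$ has an open neighborhood $U$ such that $\sigma$ has no zeros on the support of $C$ in $U\setminus K$. The \emph{index} $\ind_K(\sigma,C)$ is the degree of $\sigma^*\theta\cap[C]$, computed in $U$. It satisfies three standard rules.
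\begin{enumerate}
\item[(I1)] It is additive in $C$, and invariant under homotopies of $\sigma$ during which the above condition holds with a fixed $U$.
\item[(I2)] For a proper morphism $q$, we have $\ind_K(\sigma,q_*C)=\ind_{q^{-1}(K)}(q^*\sigma,C)$ whenever both sides are defined.
\item[(I3)] For an irreducible variety $V$, we have $\ind_K((\sigma_1,\sigma_2),V)=\ind_K(\sigma_1,D)$ if $\sigma_2$ is a nonzero regular function on $V$ with divisor $D$. The same holds if $V$ is the total space of a vector bundle, with tautological section $\sigma_2$ and zero section $D$.
\end{enumerate}
Here (I2) is the projection formula. Rule (I3) holds because Thom classes are multiplicative and $\sigma_2^*\theta\cap[V]=[D]$ in both cases. See \cite[Sections 19.1 and 19.2]{Ful}.

Let $\nu\colon\widetilde X\to X$ be the Nash blow-up, and let $T\subset\widetilde X\times\bC^n$ be the tautological bundle, which extends $TX_{\reg}$. For $x\in\bC^n$, let $x^\dagger$ be the covector whose coordinates are the complex conjugates of those of $x$. Given $p\in X$, restricting $(x-p)^\dagger$ to $T$ defines a section $\sigma_p$ of the complex dual $T^*$, with $2\operatorname{Re}\sigma_p=d\|x-p\|^2$. Over a small ball around $p$, this section vanishes only on $\nu^{-1}(p)$. MacPherson \cite[Section 3]{Mac} defines $Eu_X(p)$ as the index of $d\|x-p\|^2$ along $\nu^{-1}(p)$, taken in the real dual of $T$. The identification of $T^*$ with the real dual multiplies the orientation by $(-1)^d$. So, if we put
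\[
Eu^\vee_X:=(-1)^{\dim X}Eu_X,
\]
the definition reads
\begin{equation}\label{eq_def}
Eu^\vee_X(p)=\ind_{\nu^{-1}(p)}(\sigma_p,\widetilde X).
\end{equation}
We transfer this formula to the conormal variety, regarding maps to $\bC^n$ as sections of the trivial bundle.

\begin{lemma}\label{lem_index}
For every $p\in\bC^n$, we have $Eu^\vee_X(p)=\ind_{(p,0)}\big(u-(x-p)^\dagger,\Lambda_X\big)$.
\end{lemma}

\begin{proof}
Both sides are zero if $p\notin X$, so we may assume $p=0\in X$. Let $N\subset\widetilde X\times\bC^n$ be the bundle of covectors annihilating $T$. The map $N\to\Lambda_X$ is proper and birational, and the preimage of $(0,0)$ is the subset $K=\nu^{-1}(0)$ of the zero section.

Split the trivial bundle of covectors on $\widetilde X$ continuously as $T^*\oplus N$, and write $x^\dagger=(\sigma_0,\beta)$. Then $u-x^\dagger$ pulls back to $(-\sigma_0,u-\beta)$ on $N$. Over a small ball around $0$, each of the sections $(-\sigma_0,u-\tau\beta)$, $0\le\tau\le1$, vanishes exactly on $K$. In particular, the index in the statement is defined. By (I2), (I1) and (I3), it equals
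\[
\ind_K\big((-\sigma_0,u),N\big)=\ind_K(-\sigma_0,\widetilde X).
\]
Rotating $-\sigma_0$ to $\sigma_0$ by unit complex scalars, we obtain \eqref{eq_def}.
\end{proof}

\section{Finite projections and the Euler obstruction}\label{sec_finite}

Write $x=(x',x_n)$ and $u=(u',u_n)$. In this section we assume that the projection
\[
\pi\colon X\to\bC^{n-1},\qquad \pi(x)=x',
\]
is finite, and that $u_n$ is not identically zero on $\Lambda_X$. Let $D$ be the divisor of $u_n$ on $\Lambda_X$. It is an $(n-1)$-cycle on $X\times\{u_n=0\}=X\times\bC^{n-1}$, which we push forward by the finite map
\[
q=\pi\times\id\colon X\times\bC^{n-1}\to\bC^{n-1}\times\bC^{n-1}=T^*\bC^{n-1}.
\]

\begin{proposition}\label{prop_local}
There are finitely many irreducible closed subvarieties $Z_j\subset\bC^{n-1}$ and integers $m_j$ such that
\[
q_*D=\sum_j m_j\,\Lambda_{Z_j}\qquad\text{and}\qquad \pi_*Eu^\vee_X=\sum_j m_j\,Eu^\vee_{Z_j}.
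\]
\end{proposition}

\begin{proof}
Each component of $D$ is conic, and $\sum_{i<n}u_i\,dx_i$ vanishes on it by Lemma \ref{lem_alpha}(a). Its image under $q$ has the same two properties and has dimension $n-1$, so it is a conormal variety by Lemma \ref{lem_alpha}(b). This gives the first equality, which defines the $Z_j$ and $m_j$.

Fix $y\in\bC^{n-1}$. By Lemma \ref{lem_index}, followed by (I2) and (I3),
\begin{align*}
\sum_j m_j\,Eu^\vee_{Z_j}(y)&=\ind_{(y,0)}\big(u'-(x'-y)^\dagger,\ q_*D\big)\\
&=\sum_{p\in\pi^{-1}(y)}\ind_{(p,0)}\big((u'-(x'-y)^\dagger,\,u_n),\ \Lambda_X\big).
\end{align*}
We must show that the term indexed by $p$ is $Eu^\vee_X(p)$. Translate so that $p=0$, and consider the homotopy
\[
G_\tau(x,u)=u-(x',\tau x_n)^\dagger,\qquad 0\le\tau\le1.
\]
The index of $G_0$ is the term in question, and the index of $G_1$ is $Eu^\vee_X(0)$. By (I1), it suffices to find a punctured neighborhood of $(0,0)$ in $\Lambda_X$ on which no $G_\tau$ vanishes.

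Suppose there is none, and note that a zero of $G_\tau$ with $x=0$ also has $u=0$. The curve selection lemma \cite[Proposition 8.1.13]{BCR} states that any point in the closure of a semialgebraic set is the initial point of a real analytic arc which otherwise lies in the set. As $[0,1]$ is compact, it gives an arc $(x(r),u(r),\tau(r))$ in $\Lambda_X\times[0,1]$ along which $u=(x',\tau x_n)^\dagger$, with $x(0)=0$ and $x(r)\ne0$ for $r>0$. By Lemma \ref{lem_alpha}(a),
\[
0=2\operatorname{Re}\sum_i u_i\frac{dx_i}{dr}=\frac{d}{dr}\|x'\|^2+\tau\,\frac{d}{dr}|x_n|^2 .
\]
The functions $\|x'\|^2$ and $|x_n|^2$ are analytic in $r$, nonnegative, and zero at $r=0$. The first is not identically zero, since $\pi^{-1}(0)$ is finite. So for small $r>0$ the first term on the right is positive and the second is nonnegative, a contradiction.
\end{proof}

\section{General projections and bidegrees}\label{sec_general}

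We first extend \eqref{eq_b} and \eqref{eq_a} by linearity. Let $h$ be the hyperplane class of the projective space with coordinates $x$, and $\xi$ that of the projective space with coordinates $u$. For $\varphi\in F(\bC^n)$, extended by zero to $\bP^n$, and for an $n$-cycle $C$ on $\bC^n\times\bC^n$, with closure $\overline C$ in $\bP^n\times\bP^n$, put
\[
A(\varphi;s)=\sum_{i=0}^n s^i\int h^i\cap c_*(\varphi),\qquad
B(C;s)=\sum_{i=0}^n s^i\int h^i\xi^{n-i}\cap[\overline C].
\]
Thus $A(Eu_X;s)=\sum a_is^i$ and $B(\Lambda_X;s)=\sum b_is^i$.

For the rest of this section, assume $d<n$ and write $\Lambda=\Lambda_X$. A nonzero vector $v\in\bC^n$ determines a point $[0:v]\in H_\infty$ and a divisor
\[
W_v=\bP^n\times\{[u_0:\dots:u_n]\mid v_1u_1+\dots+v_nu_n=0\}
\]
of class $\xi$.

\begin{lemma}\label{lem_direction}
For general $v$, the point $[0:v]$ is not in $\overline X$, and $W_v$ contains neither $\overline\Lambda$ nor any $(n-1)$-dimensional component of $\overline\Lambda\setminus\Lambda$.
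\end{lemma}

\begin{proof}
The first claim holds because $\dim(\overline X\setminus X)<n-1$. For the second, the intersection of $\overline\Lambda$ with all the $W_v$ is $\overline X\times\{0\}$, where $0$ is the origin of $\bC^n$. This set has dimension less than $n$, and its part outside $\Lambda$ has dimension less than $n-1$. So it contains none of the finitely many varieties in the statement. Each of them therefore lies in $W_v$ only for $v$ in a proper linear subspace.
\end{proof}

A linear change of the coordinates $x$, with the dual change of $u$, affects neither $A$ nor $B$. So we may assume that $v=(0,\dots,0,1)$ satisfies Lemma \ref{lem_direction}. Since $[0:v]\notin\overline X$, projection from this point is a finite morphism
\[
\overline\pi\colon\overline X\to\bP^{n-1},\qquad[x_0:\dots:x_n]\mapsto[x_0:\dots:x_{n-1}],
\]
with $\overline\pi^{\,*}h=h$ and $\overline\pi^{\,-1}(\bC^{n-1})=X$. Hence $\pi$ is finite. As $\overline\Lambda\not\subset W_v$, both assumptions of Section \ref{sec_finite} hold.

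\begin{proposition}\label{prop_global}
In these coordinates,
\[
A(\pi_*Eu^\vee_X;s)=A(Eu^\vee_X;s)\qquad\text{and}\qquad B(q_*D;s)=B(\Lambda;s),
\]
where the left-hand sides are computed in ambient dimension $n-1$.
\end{proposition}

\begin{proof}
Since $d<n$, the right-hand sides have no $s^n$ term. We compare the coefficients of $s^i$ for $i\le n-1$.

Let $\varphi\in F(\overline X)$ be the extension of $Eu^\vee_X$ by zero. Then $\overline\pi_*\varphi$ is the extension of $\pi_*Eu^\vee_X$ by zero. Apply the naturality of $c_*$ and the projection formula to $\overline\pi$ and to the inclusion $\overline X\subset\bP^n$. This shows that both coefficients in the first identity are equal to $\int_{\overline X}h^i\cap c_*(\varphi)$.

By Lemma \ref{lem_direction}, the divisor cut out by $W_v$ on $\overline\Lambda$ has no component in $\overline\Lambda\setminus\Lambda$, so it is the closure $\overline D$ of $D$. The finite morphism
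\[
\overline\pi\times\id\colon\overline X\times\bP^{n-1}\to\bP^{n-1}\times\bP^{n-1}
\]
extends $q$, so it pushes $\overline D$ forward to $\overline{q_*D}$. It pulls $h$ back to $h$, and $\xi$ back to $\xi$. The projection formula now gives
\[
\int h^i\xi^{n-i}\cap[\overline\Lambda]=\int h^i\xi^{n-1-i}\cap[\overline D]=\int h^i\xi^{n-1-i}\cap[\overline{q_*D}].\qedhere
\]
\end{proof}

\section{The proof}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
After dividing by $t^n$ and setting $s=1/t$, formula \eqref{eq_main} becomes
\begin{equation}\label{eq_AB}
B(\Lambda_X;s)=A(Eu^\vee_X;-1-s).
\end{equation}
We prove \eqref{eq_AB} for all irreducible closed $X\subset\bC^n$ by induction on $n$.

Suppose first that $X=\bC^n$, which covers the case $n=0$. Then $\overline{\Lambda_X}=\bP^n\times\{0\}$, so the left-hand side is $s^n$. Moreover,
\[
c_*(1_{\bC^n})=c_*(1_{\bP^n})-c_*(1_{H_\infty})=\big((1+h)^{n+1}-h(1+h)^n\big)\cap[\bP^n]=(1+h)^n\cap[\bP^n].
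\]
Hence $A(Eu^\vee_X;s)=(-1)^n(1+s)^n$, and the right-hand side of \eqref{eq_AB} is also $s^n$.

Now suppose that $X\ne\bC^n$. Choose coordinates as in Section \ref{sec_general}, and let $Z_j\subset\bC^{n-1}$ and $m_j$ be given by Proposition \ref{prop_local}. By Proposition \ref{prop_global} and the induction hypothesis for the $Z_j$,
\begin{align*}
B(\Lambda_X;s)=B(q_*D;s)&=\sum_j m_j\,B(\Lambda_{Z_j};s)\\
&=\sum_j m_j\,A(Eu^\vee_{Z_j};-1-s)\\
&=A(\pi_*Eu^\vee_X;-1-s)=A(Eu^\vee_X;-1-s).\qedhere
\end{align*}
\end{proof}

We close by illustrating the induction step on a curve which is singular and tangent to the line at infinity.

\begin{example}
Let $X=\{x_1^2=x_2^3\}\subset\bC^2$ and $\pi(x)=x_1$. The conormal variety is parametrized by $x=(z^3,z^2)$, $u=(2\lambda,-3z\lambda)$. The divisor of $u_2$ has the two components $\lambda=0$ and $z=0$, and
\[
q_*D=3\Lambda_{\bC}+\Lambda_{\{0\}}.
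\]
The Euler obstruction of $X$ is $2$ at the cusp and $1$ elsewhere. So $\pi_*Eu_X$ is $2$ at the origin and $3$ elsewhere, that is,
\[
\pi_*Eu^\vee_X=3Eu^\vee_{\bC}+Eu^\vee_{\{0\}}.
\]
We read off $B(\Lambda_X;s)=3s+1$ and $A(Eu^\vee_X;s)=-3(1+s)+1$. Thus $(b_0,b_1)=(1,3)$ and $(a_0,a_1)=(2,3)$, in agreement with \eqref{eq_main}.
\end{example}

\end{document}
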